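\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lim}{\mathrm{Lim}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the structure theorem for\\ singular limit minimal laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks, P\'erez and Ros described the limits of sequences of embedded minimal surfaces with locally positive injectivity radius outside a closed countable subset of $\R^3$. We give a shorter proof of their theorem. The main step is that a leaf of finite genus creates no singularities on a plane to which it limits. We obtain this from a lower bound for flux, a stable barrier and Green's formula, without the local picture theorem on the scale of topology or the classification of minimal planar domains.
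\end{abstract}

\section{Introduction.}

Colding and Minicozzi~\cite{cm2,cm4,cy,cm5} showed that embedded minimal disks subconverge to minimal laminations, which may have singularities. Meeks, P\'erez and Ros~\cite{mpr} determined the global structure of such limits when the surfaces are locally disks outside a closed countable set. Their result is a basic tool in their work on the ends and the properness of embedded minimal surfaces of finite genus. Here we reprove it by a more direct route. We first fix the terminology.

\begin{definition}
Let $A\subset\R^3$ be open and $\cS\subset A$ relatively closed. Let $\cL$ be a minimal lamination of $A-\cS$ that accumulates at every point of $\cS$ and extends across none. We call $\cL\cup\cS$ a \emph{singular minimal lamination} of $A$ with \emph{singular set} $\cS$; we allow $\cS=\emptyset$. For a leaf $L_1$ of $\cL$, the set $\cS_{L_1}$ of \emph{singular leaf points} consists of those $p\in\ov{L_1}\cap\cS$ having a neighborhood $V$ such that $L_1\cap V$ is closed in $V-\cS$. The \emph{leaves} of $\cL\cup\cS$ are the sets $L=L_1\cup\cS_{L_1}$. Such a leaf is a \emph{limit leaf} if $L_1$ is one, and is \emph{proper} in an open set if it is closed there.
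\end{definition}

\begin{definition}
A sequence of surfaces $\{M_n\}_n$ has \emph{locally positive injectivity radius} in $A$ if each point of $A$ has a neighborhood in which the injectivity radii of the $M_n$, for $n$ large, have a common positive lower bound.
\end{definition}

We write $\B(p,R)$ for an open ball, $\B(R)=\B(\vec0,R)$, and $P(\ve)$ for the open $\ve$-neighborhood of a plane $P$.

\begin{theorem}[Meeks, P\'erez, Ros~\cite{mpr}]\label{main}
Let $W\subset\R^3$ be closed and countable, and put $A=\R^3-W$. Let $\{M_n\}_n$ be embedded minimal surfaces in $A$, possibly with boundary, with locally positive injectivity radius in $A$. Then there is a singular minimal lamination $\cL\cup\cS^A$ of $A$, with singular set $\cS^A$, such that a subsequence converges $C^\alpha$ to $\cL$, for all $\alpha\in(0,1)$, on compact subsets of $A-(\cS^A\cup S(\cL))$. Here $S(\cL)$ is the set of points of $\cL$ at which the curvature of the $M_n$ blows up. The closure $\ov\cL$ is a singular minimal lamination of $\R^3$ whose singular set satisfies $\cS^A\subset\cS\subset\cS^A\cup(W\cap\ov\cL)$. Moreover:
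\begin{enumerate}[1.]
\item The union $\cP$ of the planar leaves of $\ov\cL$ is closed.
\item The union $\Lim(\ov\cL)$ of the limit leaves is closed and contained in $\cP$. A leaf with a singular leaf point in $A$ is a limit leaf, so the singular leaf points of nonflat leaves lie in $W$.
\item Each plane $P$ in $\cP-\Lim(\ov\cL)$ satisfies $P(\delta)\cap\ov\cL=P$ for some $\delta>0$, and hence misses $\cS$.
\item Each $q\in\cS^A\cup S(\cL)$ lies on a plane $P_q$ of $\Lim(\ov\cL)$, and $P_q\cap(\cS^A\cup S(\cL)\cup W)$ is closed and countable.
\item A point $p\in W\cap\ov\cL$ lies on a planar leaf in each of two cases.
\begin{enumerate}[5.1.]
\item There are radii $\ve_k\to0$ and open sets $\Omega_k$, with $W\cap\ov\B(p,\ve_k)\subset\Omega_k$ and $\ov\Omega_k\subset\B(p,\ve_k)$, such that for every $k$ the area of $M_n\cap[\B(p,\ve_k)-\ov\Omega_k]$ tends to infinity with $n$. The plane then has infinite multiplicity.
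\item The point $p$ is in the closure of a leaf of $\cL$ whose multiplicity is finite and greater than one.
\end{enumerate}
\item A nonflat leaf $L=L_1\cup\cS_{L_1}$ of $\ov\cL$ misses $\cS^A\cup S(\cL)$, has multiplicity one, and is of one of two types.
\begin{enumerate}[6.1.]
\item $L$ is proper in $\R^3$, it is the only leaf, and $\cS=\cS_{L_1}\subset W$.
\item $L$ is not proper, and $\ov L=L\cup\cP(L)$, where $\cP(L)$ consists of one or two planes of $\cP$. The set $\ov L$ is a singular minimal lamination with countably many singular points. The leaf $L$ is proper in a component $C(L)$ of $\R^3-\cP(L)$, and $C(L)\cap\ov\cL=L$. For each plane $P$ of $\cP(L)$ and each $\ve>0$:
\begin{enumerate}[(a)]
\item $L_1\cap P(\ve)$ is connected and has unbounded curvature;
\item if $L_1\cap P(\ve)$ has finite genus, then $\ov L$ has no singular point in $P(\ve)$;
\item $L_1$ has infinite genus.
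\end{enumerate}
\end{enumerate}
In all cases the leaves form a partition of $\ov\cL$.
\item Assume that the genus of the $M_n$ is bounded and that $\cS\cup S(\cL)\ne\emptyset$.
\begin{enumerate}[7.1.]
\item $\ov\cL=\cP$ and $\cS=\emptyset$.
\item Some open slab is foliated by leaves, and $S(\cL)$ meets it in one or two segments that cross all these planes orthogonally. When there are two, the multivalued graphs of $M_n$ around them have opposite handedness.
\item If the $M_n$ are compact, then $\ov\cL$ foliates $\R^3$ by planes and $\ov{S(\cL)}$ consists of one or two lines orthogonal to them.
\end{enumerate}
\end{enumerate}
\end{theorem}

In 5.1 we have made explicit that the spheres $\partial\B(p,\ve_k)$ avoid $W$. This is tacit in~\cite{mpr}, and it is needed: stacks of tiny disks converging to a point of $W$ on such a sphere can carry any area without changing the limit.

The difficulty of Theorem~\ref{main} lies in 6.2(b), on which 6.2(c) and item~7 depend. We isolate it as follows.

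\begin{theorem}\label{key}
Let $E$ be a closed countable subset of $P=\{x_3=0\}$. Let $L$ be a connected, nonflat minimal surface of genus zero, properly embedded in $\{0<x_3<H\}$. If $L\cup(P-E)$ is a lamination of $\{x_3<H\}-E$, then $L\cup P$ is a lamination of $\{x_3<H\}$.
\end{theorem}

The proof in~\cite{mpr} is the only earlier one known to us. It applies the local picture theorem on the scale of topology~\cite{top} and the classification of properly embedded minimal planar domains, and treats catenoids, Riemann examples and parking garages in turn. It then determines all blow-ups at a singular point, using a further local picture on the scale of curvature, and concludes with the properness theorem for multivalued graphs in~\cite{proper}.

We identify no blow-up. A closed curve that separates a fixed point of $L$ from the part near $P$ carries a definite flux, so it cannot be small. A stable barrier produces such a curve next to every small nontrivial loop. Together with a pigeonhole argument, this shows that $L$ is simply connected and intrinsically small near an isolated singular point, and then that there is only one singular point. The same barrier provides a branch of $\log(x_1+ix_2)$ away from that point, and Green's formula gives the contradiction.

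Several ingredients are borrowed. From~\cite{mpr} we take the outline of Section~\ref{secleaves}, the proof of Lemma~\ref{planes}, the idea of playing flux against short curves and connecting loops, the use of stable surfaces spanning small loops, and the cylinders used for 7.3. The function $\log r-x_3^2$ is due to Collin, Kusner, Meeks and Rosenberg~\cite{ckmr}. Lemma~\ref{slab} adapts arguments of Meeks and Rosenberg~\cite{mr}. The pigeonhole idea in Lemma~\ref{cover} comes from~\cite{cy}, and the cancellation of flux between spirals from~\cite{proper}. The deep results that we quote all predate~\cite{mpr} and are also used there.

Section~\ref{secpre} states those results and proves three lemmas. Section~\ref{secleaves} proves the parts of Theorem~\ref{main} that do not involve genus. Theorem~\ref{key} is proved in Section~\ref{seckey}, and the remaining items in Section~\ref{secend}.

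\section{Preliminaries.}\label{secpre}

For a surface $M$ we denote by $d_M$, $I_M$, $\sigma_M$ and $N$ its intrinsic distance, injectivity radius, second fundamental form and unit normal. We call $M$ \emph{stable} if its two-sided cover is stable. The letter $C$ in estimates denotes a constant that may change from line to line.

\begin{theorem}[Colding, Minicozzi; Meeks]\label{CM}
Let $\{M_n\}_n$ be embedded minimal surfaces with locally positive injectivity radius in an open set $A$. For a subsequence, the curvature blows up at each point of a closed set $\cK\subset A$, and on $A-\cK$ the $M_n$ converge $C^\alpha$, with locally bounded curvature, to a minimal lamination $\cL'$. Each $q\in\cK$ is the center of a ball $B$ with these properties.
\begin{enumerate}[(i)]
\item The $d_{M_n}$-diameter of $M_n\cap B$ stays bounded as $n\to\infty$.
\item Each $q'\in\cK\cap B$ lies on a minimal disk $D(q')$, properly embedded in $B$ and depending continuously on $q'$, such that $D(q')-\{q'\}$ lies in a limit leaf of $\cL'$.
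\item If $\cL'$ extends across $q$, then the extension foliates a neighborhood of $q$. There $\cK$ is a $C^1$ arc orthogonal to the leaves, and away from this arc $M_n$ consists of two multivalued graphs that spiral together around it.
\end{enumerate}
\end{theorem}

Property (i) is~\cite[Proposition~1.1]{cy} combined with~\cite[Corollary~0.4]{cm4}. For (ii), see~\cite[Theorem~5.8]{cm2}, \cite[Section~II.2]{cm5} and the summary in~\cite{wh}. For (iii), see~\cite[Section~2.1]{cy}, \cite{cm5} and~\cite{me}.

\begin{theorem}[One-sided curvature estimate~{\cite[Corollary~0.8]{cy}}]\label{one}
There is $\ve_0>0$ such that if $M\subset\{x_3>0\}$ is an embedded minimal surface, $I_M(p)>2R$ and $x_3(p)<\ve_0R$, then $|\sigma_M|\le1/R$ within intrinsic distance $R$ of $p$.
\end{theorem}

\begin{theorem}\label{stab}
The following hold for minimal surfaces and laminations in $\R^3$.
\begin{enumerate}[(i)]
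\item Limit leaves are stable~\cite{lim}.
\item On a stable surface, $|\sigma|$ times the intrinsic distance to the boundary is bounded by a universal constant~\cite{sc}.
\item A stable surface that is complete outside one point is flat~\cite[Section~3]{rem}.
\item A lamination of a ball punctured at $p$, with $|\sigma|\,|x-p|$ bounded, extends across $p$~\cite[Theorem~1.1]{rem}.
\item A lamination with stable leaves extends across any closed countable set, again with stable leaves~\cite[Corollary~7.1]{rem}.
\item In a nonsingular lamination of $\R^3$ with more than one leaf, every nonflat leaf has infinite genus~\cite[Corollary~1]{fg}.
\end{enumerate}
\end{theorem}

We also use the standard \emph{barrier construction}~\cite{hm,msy,my}. Let $X$ be a closed region of an open set $\Omega$, bounded by a properly embedded minimal surface of $\Omega$. Let $U\subset\partial X$ be a closed subdomain whose boundary $\gamma$ is a smooth closed curve or is empty. Minimizing area in $X$ along an exhaustion of $\Omega$ yields a stable surface $S\subset X$, properly embedded in $\Omega$, with $\partial S=\gamma$ and homologous to $U$ mod~2 as a locally finite chain. If $\gamma=\emptyset$, then $S$ meets every path in $X$ from $U$ to $\partial X-U$.

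If $U'$ is a second such domain with $\partial U'\cap\gamma=\emptyset$, and $U,U'$ are nested or disjoint, then $S'$ can be chosen not to cross $S$. Indeed, use the same exhaustion: if two minimizers crossed, cutting and pasting would give a minimizer with a crease. Recall that minimal surfaces that do not cross coincide near any common interior point.

Put $z=x_1+ix_2$ and $r=|z|$. On any minimal surface, for $\Phi$ holomorphic,
\begin{equation}\label{lap}
\Delta x_3^2=2|\nabla x_3|^2,\qquad |\Delta\,\mathrm{Re}\,\Phi(z)|\le|\Phi''(z)|\,|\nabla x_3|^2,\qquad \Delta\log|x-p|\ge0 .
\end{equation}
These follow by tracing the ambient Hessians over the tangent plane. Recall also that the isolated points of a closed countable set are dense in it, and that removing such a set from a convex open subset of $\R^3$ leaves it simply connected.

\begin{lemma}\label{half}
Let $E\subset\R^3$ be closed and countable. If a connected minimal surface $\Sigma\subset\{x_3\ge0\}$ is properly embedded in $\{x_3<t\}-E$, then $x_3$ is constant on $\Sigma$.
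\end{lemma}

\begin{proof}
After a horizontal translation and a homothety, $E$ misses $\{r\le1,\ 0\le x_3\le t\}$. Write $E=\{p_i\}_i$. By~\eqref{lap}, the functions $w=\log r+t^2-x_3^2$ and $w_i=w+c_i-\log|x-p_i|$ are superharmonic on $\Sigma\cap\{r\ge1\}$, and they are nonnegative for suitable constants $c_i$. Choose $\ve_i>0$ so that $G=w+\sum\ve_iw_i$ converges locally in $C^2$ off $E$. Then $G$ tends to $+\infty$ at $E$ and at infinity.

If $x_3$ is not constant, it does not attain its infimum $b$. So $r>1$ on $\Sigma\cap\{x_3\le b'\}$ for some $b'\in(b,t)$. On this set, for small $\delta>0$, the proper superharmonic function $x_3+\delta G$ has a minimum less than $b'$. The set where it is attained is then compact and open in $\Sigma$, which is impossible.
\end{proof}

For $L\subset\{x_3>0\}$ we write $L^t=L\cap\{x_3<t\}$.

\begin{lemma}\label{slab}
Let $P=\{x_3=0\}$ and let $E\subset\R^3$ be closed and countable. Let $L\neq\emptyset$ be a minimal surface without flat components, properly embedded in $\{0<x_3<H\}-E$, such that $L\cup(P-E)$ is a lamination of $\{x_3<H\}-E$. For $0<t\le H$:
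\begin{enumerate}[(1)]
\item $L^t$ is connected, has unbounded curvature, and contains $P$ in its closure.
\item If a stable surface $S$ is properly embedded in $\{0<x_3<t\}-E$, and some component of $L^t$ is not crossed by $S$, then $\inf_Sx_3>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{half}, each component of $L^t$ accumulates at a point of $P-E$. Lifting paths, it accumulates on all of $P-E$. In particular it crosses every sufficiently low horizontal plane above $P$. Next we check:

\smallskip
$(*)$ \emph{If $\Sigma$ is properly embedded in $\{0<x_3<t\}$ and $\Sigma\cup P$ is a minimal lamination with bounded curvature, then $\Sigma^s$ is a union of planes for small $s$.}
\smallskip

Indeed, each low point of $\Sigma$ lies on a graph of small gradient over a disk of fixed radius. A component of $\Sigma^s$ separates $\{0<x_3<s\}$ and has $N_3\ne0$, so it meets each vertical line at most once. Hence it does not accumulate on $P$, and Lemma~\ref{half} applies.

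If $L^t$ had bounded curvature, then by Theorem~\ref{stab}(iv) the singular set of $L^t\cup P$ would have no isolated point, and so would be empty. This contradicts $(*)$.

In (2), near $P-E$ the surface $S$ is trapped between graphical sheets of $L$, so no path of finite length in $S$ ends on $P-E$. By Theorem~\ref{stab}(ii), $S\cup(P-E)$ is a lamination. It extends across $E$ by (v), and the extension has bounded curvature below height $t/2$ by (ii). By $(*)$, the low part of $S$ consists of planes. These would cross every component of $L^t$, so there are none.

Finally, if $L^t$ had two components, the barrier construction would give a stable $S$ meeting every path between them. By (2) they can be joined below $S$, a contradiction.
\end{proof}

\begin{lemma}\label{puncture}
A minimal surface of finite genus that is properly embedded in $\B(p,R)-\{p\}$ extends smoothly across $p$.
\end{lemma}

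\begin{proof}
Restrict to a smaller closed ball with transverse boundary. Each component embeds conformally in a compact Riemann surface with the same boundary; let $K$ be its complement. The function $-\log|x-p|$, extended by $+\infty$ on $K$, is superharmonic. So $K$ is polar, and the bounded harmonic coordinate functions extend across it. The extension is a nonconstant conformal harmonic map sending $K$ to $p$. Thus $K$ is finite and the component has boundary, so there are finitely many components. A branch point, or two disks through $p$, would force self-intersections away from $p$.
\end{proof}

\section{The leaves of the limit lamination.}\label{secleaves}

Let $\{M_n\}_n$ be as in Theorem~\ref{main}, and take $\cK$ and $\cL'$ from Theorem~\ref{CM}. Let $\cS\subset\cK\cup W$ be the set of points of $\ov{\cL'}$ across which $\cL'$ does not extend, and let $\cL_1$ be its extension to $\R^3-\cS$. Put
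\[
\cS^A=\cS\cap A,\qquad \cL=\cL_1\cap A,\qquad S(\cL)=\cK-\cS .
\]
The statements preceding item~1 then hold. Only countably many leaves are not limit leaves. Passing to a subsequence, the number of sheets of $M_n$ over each of them has a limit in $\mathbb N\cup\{\infty\}$, its \emph{multiplicity}. Limit leaves have infinite multiplicity.

\begin{lemma}\label{planes}
A leaf of $\cL'$ of multiplicity greater than one is stable. The closure of a stable leaf is a plane that meets $\cK\cup W$ in a closed countable set.
\end{lemma}

\begin{proof}
Limit leaves are stable. For any other leaf of multiplicity greater than one, take a compact domain in its two-sided cover. The highest and lowest nearby sheets of $\ov{M_n}$ are disjoint graphs over it. Their normalized difference subconverges to a positive Jacobi function, so the leaf is stable.

Given a stable leaf, let $\Sigma$ be its union with those $q\in\cK$ for which it contains $D(q)-\{q\}$. The added points are discrete in $\Sigma$, so $\Sigma$ is a smooth stable surface. Suppose that a divergent path of finite length in $\Sigma$ ends at $q\in A$. This cannot happen inside a lamination, so $q\in\cK$. A tail of the path lies in the ball $B$ of Theorem~\ref{CM}. It meets no disk $D(q')$, since it would then stay in that disk and converge there. So it lies in a component $B^+$ of $B-D(q)$.

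Points $q'\in\cK\cap B^+$ cannot accumulate at $q$, because their disks would separate $q$ from the initial point of the tail. Hence $D(q)-\{q\}$ and the stable leaves in $B^+$ form a lamination of a punctured ball about $q$. It extends across $q$ by Theorem~\ref{stab}(v), a contradiction.

Thus $\Sigma$ is complete outside $W$. By Theorem~\ref{stab}(i),(ii), its closure in $A$ is a lamination with stable leaves. This extends across $W$, and the extended leaves are planes by (iii). So $\Sigma$ is a plane minus $W$, and $\cK$ is discrete in it.
\end{proof}

\begin{proposition}\label{easy}
Items 1--6 of Theorem~\ref{main} hold, except possibly 6.2(b) and 6.2(c).
\end{proposition}

\begin{proof}
Lemma~\ref{planes} and Theorem~\ref{CM}(ii) give $\Lim(\ov\cL)\subset\cP$ and item~4. Any two planar leaves are parallel, as otherwise they would cross outside $\cK\cup W$. A limit of distinct planar leaves either contains a point $q\in\cK$ and equals $P_q$, or misses $\cK$. In both cases it is a limit leaf. This proves item~1 and the first sentence of item~2.

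Let $L=L_1\cup\cS_{L_1}$ be a nonflat leaf, and $C(L)$ the component of $\R^3-\cP$ containing $L_1$. This component contains no limit leaf and no point of $\cK$. So $\cL_1\cap C(L)$ is properly embedded in $C(L)-\cS$, and $E=\cS\cap\ov{C(L)}$ is countable. By Lemma~\ref{planes}, $L_1$ has multiplicity one.

Suppose $\cP=\emptyset$. If there were a second leaf, the barrier construction would give a stable surface between the two. By Theorem~\ref{stab}(v),(iii), its closure contains a plane. Then $L_1$ lies in a halfspace, contrary to Lemma~\ref{half}. So 6.1 holds.

Suppose $\cP\ne\emptyset$, and apply Lemma~\ref{slab} to $\cL_1\cap C(L)$ at each boundary plane of $C(L)$. It shows that $L_1$ is the only leaf in $C(L)$, that it accumulates on the whole of each boundary plane, and that 6.2(a) holds. In particular no point of these planes is a singular leaf point of $L_1$. Hence $L=C(L)\cap\ov\cL$, and we take $\cP(L)=\partial C(L)$.

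It follows that the leaves partition $\ov\cL$. So the only leaf through $q\in\cK$ is $P_q$, which completes item~2. A plane that is not a limit leaf is isolated in $\cP$ and bounds no $C(L)$; this is item~3.

For item~5, suppose that the leaf through $p$ has finite multiplicity. Then a neighborhood of $p$ misses $\cK$ and all other leaves, and the areas of the $M_n$ are bounded on its compact subsets disjoint from $W$. So 5.1 fails. If the leaf through $p$ is nonflat, its multiplicity is one, and 5.2 fails as well.
\end{proof}

The next consequence of Lemma~\ref{planes} is all that we will need to know about blow-ups at positive height. Call $p\in M$ \emph{$R$-flat} if its intrinsic ball of radius $R$ is relatively compact in the interior of $M$ and has $|\sigma_M|\le R^{-2}$.

\begin{lemma}\label{cover}
Let $\{M_n\}_n$ be as in Theorem~\ref{main} and let $K$ be compact. Assume either that $W=\emptyset$, or that $W=\{\vec0\}$ and $K,M_n\subset\{x_3>0\}$. For each $R$ there is $m$ such that, for $n\ge m$, the points of $M_n\cap K$ that are not $R$-flat are covered by $m$ intrinsic balls of radius $m$.
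\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are points $p_n,q_n\in M_n\cap K$, not $R$-flat, with a common limit $q$ and with $d_{M_n}(p_n,q_n)\to\infty$. By Theorem~\ref{CM}(i), $q\notin\cK$. The two points lie on different local sheets, so the leaf through $q$ is a plane $\Pi$ by Lemma~\ref{planes}. The hypotheses give $\Pi\cap W=\emptyset$.

If $\Pi$ meets $\cK$, lift a segment of $\Pi-\cK$ from $q$ to a point close to $\cK$, starting once at $p_n$ and once at $q_n$. Theorem~\ref{CM}(i) then bounds $d_{M_n}(p_n,q_n)$. So $\Pi$ misses $\cK$, and $p_n$ is $R$-flat for large $n$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{key}.}\label{seckey}

Remove from $E$ the points near which $L\cup P$ is a lamination, and suppose that $E$ is still nonempty. Over a compact subset of $P-E$, the low points of $L$ lie on local graphs, the \emph{sheets}, which converge smoothly to $P$. Over each point the sheets form a decreasing sequence. The sign of $N_3$ alternates along this sequence, because $L$ separates the slab into two regions.

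Write $I=I_L$. If $I(p)$ is less than the distance from $p$ to $E\cup\{x_3=H\}$, then $p$ lies on a simple geodesic loop of length $2I(p)$. This loop is homotopically nontrivial by the Gauss--Bonnet formula. We smooth its corner when necessary.

We fix two universal constants. There is $C_0\ge10$ such that a stable surface $S$, properly embedded in $\B(p,2C_0)-\ov\B(p,\ell)$, satisfies
\begin{equation}\label{convex}
|\sigma_S|(y)\,|y-p|\le\tfrac12\qquad\text{for }C_0\ell\le|y-p|\le2 .
\end{equation}
Otherwise, rescaling by $|y-p|^{-1}$ would contradict Theorem~\ref{stab}(ii),(iii). By (ii) there is also $a\in(0,1)$ such that a stable surface in $\{x_3>0\}$ has slope at most $1/10$ at each point of height at most $a$ whose distance to the boundary is at least $1/4$. After a homothety, we assume $H\ge4C_0$.

\subsection{Necks and barriers.}

Fix $p_0\in L^a$ and put $t_0=x_3(p_0)/2$. A closed curve $\gamma\subset L^{t_0}$ is a \emph{neck} if it has odd intersection number with a path in $L$ from $p_0$ to a point lower than $\gamma$. The choice of path is irrelevant, since $L$ has genus zero and every $L^t$ is connected. If a neck is a sum of closed curves in $L^{t_0}$, then one of them is a neck.

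\begin{lemma}\label{flux}
There is $F>0$ such that every neck $\gamma\subset L^{t_0/2}$ satisfies $\int_\gamma|\nabla x_3|\ge F$ and has $d_L$-diameter at least $F$.
\end{lemma}

\begin{proof}
We first bound the integral for all necks in $L^{t_0}$. We may assume that $\gamma$ is simple. Let $U$ be the side of $\gamma$ containing $p_0$; on it, $x_3\ge\min_\gamma x_3$. Take a smooth function $w>0$ on $\{0\le x_3\le1\}$ equal to $\log r+2-x_3^2$ for $r\ge1$. Then $\phi=(1-x_3-\delta w)_+$ has compact support in $U\cap\{x_3<1\}$, and $\Delta w\le0$ outside a fixed compact set. Hence
\[
\int_U|\nabla\phi|^2=\int_\gamma\phi\,\partial_\nu\phi+\delta\int_U\phi\,\Delta w\le\int_\gamma|\nabla x_3|+O(\delta).
\]
Letting $\delta\to0$, we see that $\int_\gamma|\nabla x_3|$ is at least the energy $e>0$ of $x_3$ on a fixed small disk about $p_0$.

Now let $\gamma\subset L^{t_0/2}$ be a neck of diameter less than $d\le t_0/2$. Joining the points of a fine subdivision to one of them writes $\gamma$ as a sum of loops in $L^{t_0}$ of length less than $3d$. One of these is a neck, so $3d\ge e$.
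\end{proof}

Let $\gamma\subset L\cap\B(p,\ell)$ be a homotopically nontrivial simple closed curve, with $\ell\le1/4$ and $0\le x_3(p)\le1$. Both sides of $\gamma$ in $L$ are noncompact, so $\gamma\ne0$ in $H_1(L;\mathbb Z_2)$. By the Mayer--Vietoris sequence, $\gamma\neq0$ in $H_1(X;\mathbb Z_2)$ for one of the two closed regions $X$ bounded by $L$. Let $U$ be the side of $\gamma$ that omits $L^t$ for small $t$. We call a surface $S\subset X$ obtained from $U$ by the barrier construction a \emph{barrier} for $\gamma$.

The component of $S$ containing $\gamma$ is noncompact, since $\gamma$ does not bound in $X$. Also $\inf_Sx_3>0$, by Lemma~\ref{slab}(2). For $|\xi-z(p)|\ge1/2$, put
\[
v(\xi)=\min\big(\{a\}\cup\{x_3(y)\mid y\in S,\ z(y)=\xi\}\big).
\]
By the choice of $a$, the function $v$ is continuous. Where $v<a$, it solves the minimal surface equation with $|\nabla v|\le1/10$.

\begin{lemma}\label{barrier}
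Let $\gamma_n\subset\B(p_n,\ell_n)$ be such curves, with $\ell_n\to0$ and $x_3(p_n)\to0$, and choose any barriers $S_n$.
\begin{enumerate}[(1)]
\item $v_n(z(p_n)+\cdot)\to0$ locally uniformly.
\item If $\{p_n\}_n$ is bounded, then $L\cap\B(p_n,2C_0\ell_n)$ contains a neck for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from $\vec0$, the surfaces $S_n-p_n$ subconverge to a lamination contained in $\{x_3\ge0\}$ with $\vec0$ in its closure. It extends across $\vec0$ by Theorem~\ref{stab}(ii),(iv). The leaf through $\vec0$ is $P$, by the maximum principle. This gives (1).

For (2) we drop the index $n$. Choose $\rho\in(C_0\ell,2C_0\ell)$ with $\partial\B(p,\rho)$ transverse to $L$ and $S$. The graph of $v$ cuts $\partial\B(p,2)$ in a closed curve. Let $Q$ be the component of $S\cap\{\rho\le|y-p|\le2\}$ containing it. By~\eqref{convex}, $|y-p|^2$ is strictly convex on $Q$, so all its critical points are minima. Thus $Q$ is a disk, or an annulus with one boundary curve on $\partial\B(p,\rho)$. In the second case, cap that curve by a disk in $\partial\B(p,\rho)\cap\{x_3>0\}$. Now add the part of the graph of $v$ in $\{x_3<a\}-\B(p,2)$. The result is a properly embedded surface $Y$ in $\{x_3<a\}$ with $\inf_Yx_3>0$.

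By (1) and the convex hull property, $Y$ is arbitrarily low over bounded sets. It meets a vertical line at distance 3 from $p$ exactly once. So $Y$ separates $p_0$ from $P$. Push slightly off $L$ any part of $Y$ that coincides with it. Then $Y\cap L$ is a finite union of closed curves in $\B(p,2C_0\ell)$. A path in $L^a$ from $p_0$ to a very low point crosses this union an odd number of times, so one of the curves is a neck.
\end{proof}

\subsection{Isolated singular points.}

\begin{proposition}\label{local}
Let $\vec0$ be an isolated point of $E$. There are $\tau\in(0,1)$ and $C,\rho_0>0$ such that the following hold for $\rho\le\rho_0$, where $Z(\rho)=\{r\le\rho,\ x_3\le\tau\rho\}$.
\begin{enumerate}[(1)]
\item Each component of $L\cap Z(\rho)$ has $d_L$-diameter at most $C\rho$.
\item Every loop in $L\cap\B(\rho_0)$ is homotopically trivial in $L$.
\item The sheets over $\{r=\rho\}$ form finitely many infinite spirals descending to $P$, and these all lie in one component of $L\cap Z(\rho)$.
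\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $I(y)\ge c|y|$ near $\vec0$, for some $c>0$.} Suppose that $y_n\to\vec0$ and $I(y_n)/|y_n|\to0$. On $L\cap\B(y_n,|y_n|/2)$ the function $(|y_n|/2-|y-y_n|)/I(y)$ is bounded. Choose $p_n$ where it is at least half its supremum, and put $\ell_n=I(p_n)$. Then $\ell_n/|p_n|\to0$, and the surfaces $(L-p_n)/\ell_n$ have injectivity radius at least $1/4$ in balls about $\vec0$ whose radii tend to infinity.

Lemma~\ref{barrier}(2), applied to the geodesic loops at $p_n$, gives necks in $\B(p_n,4C_0\ell_n)$. Fix $R$ large compared with $C_0$. After rescaling, such a neck contains no $R$-flat point, since it would then lie in a disk. It is connected, so by Lemma~\ref{cover} its $d_L$-diameter is at most $2m^2\ell_n$. This contradicts Lemma~\ref{flux}.

\emph{Step 2: there is $\tau$ such that, where $r\le\tau$ and $x_3\le\tau r$, the surface $L$ is locally the graph of a function $u$ with}
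\begin{equation}\label{grad}
r|\nabla u|\le u/2 .
\end{equation}
Let $y_n\to\vec0$ in $L$ with $x_3(y_n)/|y_n|\to0$, and rescale by $|y_n|^{-1}$. By Step~1 and Theorem~\ref{one}, the surface through $y_n$ is a multivalued graph over domains that exhaust the universal cover of $P-\{\vec0\}$. The functions $u/u(y_n)$ subconverge to a positive harmonic function on this cover. The cover is conformally $\mathbb C$, so the limit is constant. Thus $r|\nabla u|/u\to0$ at $y_n$.

\emph{Step 3: proof of (1).} Let $\Sigma$ be a component of $L\cap Z(\rho)$, and put $\Sigma_0=\Sigma\cap\{x_3\ge\tau r\}$. From a point of $\Sigma-\Sigma_0$, move radially inwards on $L$. By~\eqref{grad}, $\partial_r\log(u/r)\le-1/(2r)$, so the path meets the cone $x_3=\tau r$ transversely, after length at most $2\rho$. This retracts $\Sigma$ onto $\Sigma_0$. Hence $\Sigma_0$ is connected, and it suffices to bound its diameter.

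The set $\Sigma_0$ is covered by the dilates $dK$, with $d=2^{-j}\rho$ and $j\ge0$, of
\[
K=\{\tau r\le x_3,\ \tau/2\le x_3\le\tau\}.
\]
Choose $R$ so large that an $R$-flat point of $(L/d)\cap K$ lies on a graph of small gradient over $\{r\le2\}$ with heights below $2\tau$. This is possible because $x_3>0$ on $L$. The boundary of such a graph lies outside the cone. So if $\Sigma_0$ contains such a point at some scale $d$, it lies in the graph and has diameter at most $5d$.

Otherwise, apply Step~1 and Lemma~\ref{cover} to $L/d_n$ for arbitrary sequences $d_n\to0$. We obtain one $m$ such that, for all small $d$, the set $\Sigma_0\cap dK$ is covered by $m$ intrinsic balls of radius $md$. The sum of all the radii is at most $2m^2\rho$. As $\Sigma_0$ is connected, its diameter is at most $4m^2\rho$.

\emph{Step 4: proof of (2) and (3).} By Lemma~\ref{barrier}(2), nontrivial loops converging to $\vec0$ would give necks converging to $\vec0$. By (1) their diameters tend to zero, contrary to Lemma~\ref{flux}. This proves (2), and we decrease $\rho_0$ once more.

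Lifting the circle $\{r=\rho\}$ shifts the sequence of sheets by an integer. Suppose the shift is zero. Then the lifts are closed, so by (2) and Rad\'o's theorem they bound graphs in $L$ over $\{r\le\rho\}$. Any other part of $L$ between two consecutive graphs would be compact without boundary. So $L\cup P$ would be a lamination near $\vec0$. Hence the shift is nonzero, and the sheets form finitely many spirals.

Suppose that two spirals over $\{r=\rho/2\}$ lie in different components of $L$ in the open cylinder $\{r<\rho,\ 0<x_3<\tau\rho\}$. A stable surface between these components accumulates on $P$. As in the proof of Lemma~\ref{slab}(2), its union with $P$ extends across $\vec0$ as a lamination. So it contains arbitrarily low graphs over $\{r\le\rho/2\}$. The spirals cross these graphs, a contradiction.
\end{proof}

\begin{lemma}
The set $E$ consists of one point.
\end{lemma}

\begin{proof}
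Otherwise it has two isolated points $p,q$. Join them by an arc in $P$ that avoids the rest of $E$ and is radial near its ends. Fix a spiral $\beta$ over a small circle about $p$ that meets the arc once. Let $\rho$ be much smaller than the radius of this circle, and shorten the arc by $\rho$ at each end. Lift it to two consecutive low sheets, one of which meets $\beta$. The other does not, since $N_3$ has the opposite sign on it.

By Proposition~\ref{local}, the two lifts can be joined near $p$ and near $q$ by paths of length at most $C\rho$. The resulting loop $\gamma$ crosses $\beta$ exactly once, and it is lower than a fixed path from $p_0$ to $\beta$. So it is a neck. But $\int_\gamma|\nabla x_3|\le2C\rho+o(1)$ as the sheets descend, which contradicts Lemma~\ref{flux} for small $\rho$.
\end{proof}

\subsection{A branch of the logarithm.}

Now $E=\{\vec0\}$. After a further expansion, Proposition~\ref{local} holds with $\rho_0=2$. For small generic $t<1/2$, put
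\[
O=L\cap\{r\ge1,\ x_3\le t\},\qquad \Gamma=O\cap\{r=1\}.
\]
Then $\Gamma$ consists of the spirals and finitely many compact arcs. We have no bound on the geometry of $O$ far from the origin, so we use barriers to control its topology there.

Call $q\in L$ \emph{vertical} if $N_3(q)=0$. At such a point $I(q)\le Cx_3(q)$; otherwise, by Theorem~\ref{one}, the geodesic leaving $q$ straight down would cross $P$. Hence, by Lemma~\ref{barrier}(1), there is $t_*\in(0,a)$ with the following property. Each vertical point $q$ with $r\ge1$ and $x_3<t_*$ has $r>20$ and lies on a nontrivial simple loop $\gamma$ of length at most $Cx_3(q)<1/4$, and every barrier $S$ for $\gamma$ has $v<a$ on $\{1/2\le|z-z(q)|\le10\}$.

Let $D$ be the closed unit disk about $z(q)$. Redefine $v$ on $D$ as the solution of the minimal surface equation with the same boundary values, and let $T$ be its graph over $D$. Put
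\[
V=\{y\in L^a\mid x_3(y)\ge v(z(y))\}.
\]
Since $S$ does not cross $L$, \emph{the frontier of $V$ in $L^a$ lies in $T$}. In particular $V$ misses the spirals.

\begin{assertion}\label{nest}
Let $q'\in L^{t_*}-V$ be vertical, with $|z(q')-z(q)|=4$. Its barrier $S'$ can be chosen so that $v'<v$ on $D\cup D'$ and $q\in V'$.
\end{assertion}

\begin{proof}
The curves $\gamma,\gamma'$ are disjoint, and $U,U'$ both omit the low part of $L$. So $U,U'$ are nested or disjoint, and we may take $S'$ not to cross $S$.

The curve $\gamma'$ misses $T$, so it lies strictly below the graph of $v$. The same then holds for the component of $S'\cap(D'\times\R)$ containing $\gamma'$, and this component reaches $\partial D'\times\R$. Thus $v'<v$ somewhere on $\partial D'$. As the barriers do not cross, the inequality holds on $\{|z-z(q)|\le6\}$ outside the interiors of $D$ and $D'$. By the maximum principle it holds on these disks too.

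Likewise, the component of $S\cap(D\times\R)$ containing $\gamma$ reaches $\partial D\times\R$ or the height $a$. There it is strictly above the graph of $v'$, which it cannot cross. So $q\in V'$.
\end{proof}

\begin{lemma}\label{log}
If $t$ is small, then $\zeta=\log z$ has a continuous branch on $O$, and $\zeta\colon O\to\mathbb C$ is proper.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $q$ be a vertical point joined to a spiral by a path $\alpha\subset O$, parametrized by arclength from $q$. We claim that some simple closed curve without vertical points separates $q$ from all the spirals.

Put $q_1=q$. Given $q_i$, let $q_{i+1}$ be a vertical point of $L^a-V_i$ over the circle $c_i=\{|z-z(q_i)|=4\}$, if there is one, and apply Assertion~\ref{nest}. Let $s_1=0$, and for $i\ge2$ let $s_i$ be maximal with $\alpha[0,s_i]\subset V_i$; then $\alpha(s_i)\in T_i$. We check inductively that these choices make sense and that $s_{i+1}\ge s_i+1$.

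First, $v_i<t_*$ on $c_i$ if $t$ is small. For $i=1$ this follows from Lemma~\ref{barrier}(1). For $i\ge2$, the disk $T_i$ contains a point of height at most $t$, so Harnack's inequality gives $v_i\le Ct$ on $c_i$ with $C$ universal. Thus the assertion applies, and $\alpha(s_i)\in V_{i+1}$.

Next, $\alpha[0,s_i+1]$ misses $T_{i+1}$. For $\alpha[0,s_i]$ with $i\geq2$, this holds because $T_{i+1}$ lies strictly below the graph of $v_i$. The remaining arc stays within horizontal distance 2 of $q_i$, while $D_{i+1}$ is at distance 3. Hence $\alpha[0,s_i+1]\subset V_{i+1}$.

Since $\alpha$ has finite length, the process stops at some $i$. Then the part of $L^a-V_i$ over $c_i$ has no vertical points, so it is a covering of $c_i$. Its fibers are decreasing sequences, so it is a union of closed curves. These curves bound the set $V_i\cup(L^a\cap\{|z-z(q_i)|\le4\})$, which contains $q$ and misses the spirals. So one of them has odd intersection number with $\alpha$. It separates $L$, and all the spirals lie on the side containing the low part of $L$. This proves the claim.

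\emph{Step 2.} Consider a path in $O$ joining two spirals. By Step~1 and compactness, finitely many closed curves without vertical points cut off all its vertical points from its ends. For each curve in turn, replace the part of the path between its first and last intersection with the curve by an arc of the curve. The new path has no vertical points. Hence $N_3$ has the same sign on all the spirals in a component of $O$.

Let $O'$ be a component containing a spiral. It is an oriented surface, properly embedded in $\{r\ge1,\ 0<x_3\le t\}$, with boundary on the boundary of this region. Its intersection number with a low horizontal circle about the $x_3$-axis is, up to sign, the number of spirals that it contains, which is not zero. Every loop in $O$ can be pushed off $L$, so it has intersection number zero with $O'$. Therefore it does not wind around the axis, and $\zeta=\log r+i\theta$ has a branch on $O$.

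Finally, outside a compact set, $O\cap\{r\le R\}$ consists of the sheets continuing the spirals. On these $|\theta|\to\infty$ as $x_3\to0$, so $\zeta$ is proper.
\end{proof}

\subsection{The flux across the spirals.}

Let $\nu$ be the exterior conormal of $O$ along $\Gamma$. The next two assertions contradict each other, and so they finish the proof of Theorem~\ref{key}.

\begin{assertion}
The integral $\int_\Gamma\partial_\nu x_3$ converges, as an improper integral along each spiral, and is positive.
\end{assertion}

\begin{proof}
By Proposition~\ref{local}(2), $x_3$ has a harmonic conjugate $\psi$ on $L\cap\B(2)$, and $|\nabla\psi|=|\nabla x_3|\le1$. Fix a small $\rho$. Any two low points of $\Gamma$ can be joined radially along sheets to $\{r=\rho\}$, and from there to each other by a path of length at most $C\rho$. On the radial arcs, $|\nabla x_3|$ tends to zero with the height. As $\rho$ is arbitrary, $\psi$ has one and the same limit along all the spirals.

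Hence the integral of $d\psi$ over the boundary of $L\cap\{r\le1,\ x_3\le t\}$ is zero. That is,
\[
\int_\Gamma\partial_\nu x_3=\int_{L\cap\{r\le1,\ x_3=t\}}|\nabla x_3|>0 .\qedhere
\]
\end{proof}

\begin{assertion}
$\int_\Gamma\partial_\nu x_3\le0$.
\end{assertion}

\begin{proof}
For $k\ge2$, define on $O$
\[
h=t-x_3,\qquad f=h+\frac{h^2}{k},\qquad g=\mathrm{Re}\,\frac{k}{k+\zeta},\qquad w=\log|2+\zeta|+1-x_3^2 .
\]
Then $0\le f\le1$, and $w$ is positive and proper by Lemma~\ref{log}. Since $\mathrm{Re}\,\zeta\ge0$, we have $g\ge k^2/|k+\zeta|^2$. So the first two $\zeta$-derivatives of $k/(k+\zeta)$ have modulus at most $g/k$. Using~\eqref{lap} and $\partial_z^2=z^{-2}(\partial_\zeta^2-\partial_\zeta)$, we obtain
\[
|\nabla g|\le\frac gk,\qquad |\Delta g|\le\frac{2g}k|\nabla x_3|^2,\qquad \Delta f=\frac2k|\nabla x_3|^2,\qquad \Delta w\le0 .
\]
Put $f_\delta=f-\delta w$. The set $\{f_\delta\ge0\}$ is compact and misses $\{x_3=t\}$, and on it $g\Delta f_\delta-f_\delta\Delta g\ge0$. Apply Green's formula there, for generic $\delta>0$. The boundary $\{f_\delta=0\}$ contributes a nonpositive term, so the contribution of $\Gamma$ is nonnegative. On $\Gamma$ we have $g=k^2/(k^2+\theta^2)$, which is integrable, and $|\nabla w|$ is bounded. Letting $\delta\to0$ gives
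\begin{equation}\label{green}
0\le\int_\Gamma g\,\partial_\nu h+\frac2k\int_\Gamma g\,h\,\partial_\nu h-\int_\Gamma f\,\partial_\nu g .
\end{equation}

Now let $k\to\infty$. The first term tends to $\int_\Gamma\partial_\nu h$ by Abel summation. The measures $k^{-1}g\,ds$ on $\Gamma$ have bounded mass and tend to zero on compact sets. So a function that tends to zero along the spirals has integral tending to zero against them. This disposes of the second term.

For the same reason, in the third term we may replace $f$ by the constant $t+t^2/k$, and $\partial_\nu g\,ds$ by $-\partial_rg\,|d\theta|$, taken over $\theta\ge0$ or $\theta\le0$ for each spiral. By the Cauchy--Riemann equations,
\[
\int_0^{\pm\infty}\partial_rg\,d\theta=\Big[\mathrm{Im}\,\frac{k}{k+i\theta}\Big]_0^{\pm\infty}=0 .
\]
So the third term also tends to zero, and~\eqref{green} gives $\int_\Gamma\partial_\nu h\ge0$.
\end{proof}

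\section{The end of the proof of Theorem~\ref{main}.}\label{secend}

\begin{proposition}
Items 6.2(b) and 6.2(c) hold.
\end{proposition}

\begin{proof}
Suppose that $L_1\cap P(\ve)$ has finite genus. By Lemma~\ref{puncture}, the countable set $\cS\cap C(L)\cap P(\ve)$ has no isolated point, so it is empty. A compact part of $L_1\cap P(\ve)$ carries all its genus. Hence $L_1$ has genus zero in a thin slab next to each plane of $\cP(L)$ contained in $P(\ve)$, and it is connected there by 6.2(a). Theorem~\ref{key} now gives (b). If $L_1$ had finite genus, then by (b) its closure would be a nonsingular lamination of $\R^3$ with more than one leaf. This contradicts Theorem~\ref{stab}(vi).
\end{proof}

\begin{proposition}
Item 7 holds.
\end{proposition}

\begin{proof}
A nonflat leaf has multiplicity one, so its compact domains away from $W$ lift to the $M_n$, and it has finite genus. By 6.2(c) it is of type 6.1. Then $\cK=\emptyset$ by item~4, and $\cS=\emptyset$ by Lemma~\ref{puncture}, contrary to the hypothesis. This proves 7.1. Take the planes to be horizontal. By Theorem~\ref{CM}(iii), the nonempty set $\cK=S(\cL)$ is locally a vertical segment in a foliated slab.

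Let $q_1,q_2\in\cK$ lie on one plane. By item~4, they are joined in this plane by an arc $\alpha$ that otherwise avoids $\cK\cup W$. Number the sheets of $M_n$ over $\alpha$ by height. A counterclockwise turn about $q_i$ changes the number by $\pm2$, according to the handedness. Suppose that both changes are equal, say to $+2$, for infinitely many $n$.

We construct two loops in $M_n$. The first runs over $\alpha$ on sheet $j$, turns closely about $q_2$ to sheet $j-2$, returns over $\alpha$, and turns closely about $q_1$ back to sheet $j$. The second lifts a figure eight about $q_1,q_2$ that meets $\alpha$ only at its midpoint, crossing it on sheets $j$ and $j+2$. The loops meet transversely at exactly one point, so a neighborhood of their union has positive genus. For large $n$, this can be done at any prescribed number of different heights near that of $q_1$, which contradicts the genus bound.

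So any two points of $\cK$ on a plane have opposite handedness, and no plane contains three. A thin slab about a plane containing the largest number of points of $\cK$ satisfies 7.2.

Finally, let the $M_n$ be compact, and suppose that $\vec0\in\cK$. The vertical projection of the closed set $\cK\cup W$ is countable. So there are arbitrarily small $\ve$ for which the cylinder $\{r=\ve\}$ misses $\cK\cup W$. Fix $k$. For large $n$, the set $M_n\cap\{r=\ve,\ |x_3|\le k\}$ is a compact one-manifold of almost horizontal curves, one of which spirals near height zero. Being embedded, this curve changes height monotonically from turn to turn. Being compact, it runs from the bottom of the cylinder to the top. Hence every horizontal plane is a leaf.

If a disk $\{r\le\ve,\ x_3=s\}$ with $|s|<k$ missed $\cK\cup W$, then near it $M_n$ would consist of graphs over it, and the spiraling curve would close up. Letting $\ve\to0$ and $k\to\infty$, we find that the $x_3$-axis lies in $\cK\cup W$. As $W$ is countable, the axis lies in $\ov\cK$. Thus $\ov\cK$ contains the vertical line through each point of $\cK$. There are at most two such lines, because some horizontal plane misses $W$. This proves 7.3 and completes the proof of Theorem~\ref{main}.
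\end{proof}

\end{document}
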